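# A short proof of the Ho–Lieblich theorem on splitting Brauer classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho and Lieblich proved that if a curve $C$ of genus $g\ge 1$ splits a Brauer class whose index is not $2$ modulo $4$, then so does its Albanese torsor. In the remaining case, one extra genus one factor suffices. We give a short proof over an arbitrary field. By Jacobi inversion, $C$ acquires a divisor of degree $g$ over the function field of its Albanese torsor, so the index of the class over that field divides $\gcd(g,2g-2)$. We also determine exactly when the Albanese torsor fails to split the class.

## 1. Introduction

Throughout, $K$ is an arbitrary field, and curves are smooth, proper and geometrically connected. A $K$-scheme $X$ *splits* $\alpha\in\operatorname{Br}(K)$ if the pullback $\alpha_X\in\operatorname{Br}(X)$ is zero. For a curve $C$, let $\operatorname{Pic}^d_C$ be the degree $d$ component of its Picard scheme. The Albanese torsor of $C$ is $\operatorname{Alb}_C=\operatorname{Pic}^1_C$.

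**Theorem 1** (Ho–Lieblich [HL, Theorem 1.0.2]). *Let $C$ be a curve of genus $g\ge1$ over $K$ that splits $\alpha\in\operatorname{Br}(K)$.*

1. *If $\operatorname{ind}(\alpha)\not\equiv2\pmod 4$, then $\operatorname{Alb}_C$ splits $\alpha$.*
2. *If $\operatorname{ind}(\alpha)\equiv2\pmod 4$, then $C'\times\operatorname{Alb}_C$ splits $\alpha$ for some genus one curve $C'$ over $K$.*

It follows that every Brauer class over a field is split by a torsor under an abelian variety.

### Previous work

I know of two earlier proofs of Theorem 1.

Ho and Lieblich deform $C$ over a complete discrete valuation ring to a curve whose Jacobian has Néron–Severi group $\mathbf Z\Theta$. This rests on big monodromy, or alternatively on theorems of Zarhin. They lift the class and its splitting, compare Picard schemes on the generic fibre, and specialize.

The simpler proof is due to Antieau and Auel and is sketched in [HL, §3]. They map $C$ to a Severi–Brauer variety $V$. Kollár's theorem on the stable birational type of symmetric powers of $V$ ([Ko]; see also [KS]) then shows that $\operatorname{Sym}^{2g-1}C$ splits $\alpha$. Finally, they pass to $\operatorname{Alb}_C$ along the Severi–Brauer scheme $\operatorname{Sym}^{2g-1}C\to\operatorname{Pic}^{2g-1}_C\cong\operatorname{Alb}_C$.

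Other splitting torsors were later constructed by Antieau and Auel [AA] and, for unramified classes on projective varieties, by Huybrechts and Mattei [HM]. Those results concern the existence of a splitting torsor rather than the Albanese torsor of a given curve. Genus one curves alone do not always suffice [RS]; see [AAS] for positive results over number fields.

### What is new

The main contribution is the proof of Theorem 1 in §2. Antieau and Auel map a symmetric power of $C$ to $\operatorname{Alb}_C$. We use a map in the opposite direction:

$$
\operatorname{Alb}_C\xrightarrow{\ L\mapsto L^{\otimes g}\ }\operatorname{Pic}^g_C\dashrightarrow\operatorname{Sym}^gC .
$$

This removes both main steps of their argument. We need not show that a symmetric power splits $\alpha$, and we need not descend a splitting along a fibration. The map does not involve $\alpha$, and it reduces the problem to comparing the degrees of two divisors.

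The ingredients are classical. In particular, a curve with a rational divisor class of degree one has index dividing $\gcd(g,2)$, by Lichtenbaum's period–index relations [Li]. The new step is to use this at the generic point of $\operatorname{Alb}_C$. We prove the case we need directly. The closing case distinction on $\operatorname{ind}(\alpha)$ follows [HL].

The method also gives an exact criterion, which I have not seen in the literature. The *index* of $C$ is the least positive degree of a divisor on $C$. Its *period* is the least $d>0$ with $\operatorname{Pic}^d_C(K)\neq\emptyset$. The classes split by $C$ are exactly the values of the obstruction map $\delta\colon\operatorname{Pic}_C(K)\to\operatorname{Br}(K)$, recalled in §4.

**Theorem 2.** *Let $C$ be a curve of positive genus over $K$, and let $\alpha=\delta(\lambda)$ with $\lambda\in\operatorname{Pic}^e_C(K)$. Then $\operatorname{Alb}_C$ fails to split $\alpha$ if and only if $e$ is odd and the index of $C$ is even.*

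*In particular, $C$ and $\operatorname{Alb}_C$ split the same Brauer classes except precisely when $C$ has odd period and even index.*

Ho and Lieblich gave counterexamples of this type over local fields [HL, §4]. Sections 3 and 4 below are not needed for Theorem 1.

## 2. Proof of Theorem 1

We use Bertini's theorem and the following textbook facts, all valid in every characteristic.

* **(A)** The order of a Brauer class over a field divides its index, and the index divides the degree of every finite splitting field. A class of index $2m$ with $m$ odd is the sum of a class of index $2$ and a class of index $m$ [GS, §4.5].
* **(B)** For a smooth integral $K$-variety $X$, the map $\operatorname{Br}(X)\to\operatorname{Br}(K(X))$ is injective [Mi1, IV.2.6].
* **(C)** For a field $E\supseteq K$, the $E$-points of $\operatorname{Sym}^gC$ are the effective divisors of degree $g$ on $C_E$. The natural map $\operatorname{Sym}^gC\to\operatorname{Pic}^g_C$ is birational (Jacobi inversion). See [Mi2, Theorems 3.13 and 5.1]. Birationality can be checked over $\overline K$, so no rational point on $C$ is required.

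Put $T=\operatorname{Alb}_C$ and $F=K(T)$.

**Lemma 3.** *The curve $C_F$ has a divisor of degree $g$.*

*Proof.* The morphism $T\to\operatorname{Pic}^g_C$, $L\mapsto L^{\otimes g}$, is surjective, because over $\overline K$ it is identified with multiplication by $g\geq 1$ on the Jacobian. We may therefore compose it with the birational inverse of $\operatorname{Sym}^gC\to\operatorname{Pic}^g_C$. The result is a rational map $T\dashrightarrow\operatorname{Sym}^gC$, that is, an $F$-point of $\operatorname{Sym}^gC$. ∎

*Proof of Theorem 1.* If a curve splits a Brauer class of its ground field, so does the residue field of each closed point. Hence, by (A):

> $(\ast)$ The index of a class split by a curve divides the degree of every divisor on that curve.

Apply $(\ast)$ to a canonical divisor on $C$, and then to a canonical divisor and the divisor of Lemma 3 on $C_F$. This gives

$$
\operatorname{ind}(\alpha)\mid 2g-2,\qquad \operatorname{ind}(\alpha_F)\mid\gcd(g,2g-2)=\gcd(g,2).
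$$

By (A) and (B), the class $\alpha_T$ is killed by $\gcd(g,2)$.

**Part 1.** If $\operatorname{ind}(\alpha)$ is odd, then $\alpha_T$ is killed by $2$ and by an odd number. If $4\mid\operatorname{ind}(\alpha)$, then $4\mid 2g-2$, so $\gcd(g,2)=1$. In both cases $\alpha_T=0$.

**Part 2.** Write $\operatorname{ind}(\alpha)=2m$ with $m$ odd. By (A), the class $m\alpha$ has index $2$, so it is split by its associated conic $Q$. The field $K$ is infinite, since $\operatorname{Br}(K)\ne0$.

Over $\overline K$, the anticanonical bundle of $Q\times\mathbf P^1$ becomes the very ample bundle $\mathcal O(2,2)$ on $\mathbf P^1\times\mathbf P^1$. Bertini's theorem therefore gives a smooth anticanonical divisor $C'\subset Q\times\mathbf P^1$ over $K$. Having bidegree $(2,2)$, it is geometrically connected of genus one. It maps to $Q$, so it splits $m\alpha$.

Thus $\alpha_{C'\times T}$ is killed by $m$ and by $2$, and is zero. ∎

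**The existence statement.** To deduce that every class $\alpha\neq0$ is split by a torsor under an abelian variety, we need one curve of positive genus that splits it. As in [HL], take a Severi–Brauer variety $V$ of class $\alpha$ and dimension $n\ge2$. By Bertini's theorem, $n-1$ general members of $|\omega_V^{-2}|$ meet in a smooth geometrically connected curve $C$, which splits $\alpha$ because $V$ does. Its canonical bundle $\omega_V^{\,3-2n}|_C$ is ample, so its genus is positive. Both $\operatorname{Alb}_C$ and $C'\times\operatorname{Alb}_C$ are torsors under abelian varieties, so Theorem 1 gives the claim.

## 3. Lemma 3 from Riemann–Roch and Galois descent

Even Jacobi inversion can be avoided. Here is a second proof of Lemma 3, by the standard determinant argument familiar from the construction of Poincaré bundles (compare [MR]).

Let $\xi\in\operatorname{Pic}^1_C(F)$ be the generic point of $T$. Choose a finite Galois extension $E/F$ with $C(E)\ne\emptyset$. Then $\operatorname{Pic}_C(E)=\operatorname{Pic}(C_E)$, so $g\xi$ is represented by a line bundle $L$ of degree $g$ on $C_E$ that is isomorphic to all its Galois conjugates.

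Each $\sigma\in\operatorname{Gal}(E/F)$ therefore lifts to a $\sigma$-semilinear automorphism $\varphi_\sigma$ of $L$, unique up to a scalar in $E^\times$. Such a lift acts semilinearly on the one-dimensional $E$-vector space

$$
\Lambda=\det H^0(C_E,L)\otimes\bigl(\det H^1(C_E,L)\bigr)^{\vee}.
$$

Replacing $\varphi_\sigma$ by $c\varphi_\sigma$ multiplies this action by $c^{h^0(L)-h^1(L)}$, which equals $c$ by Riemann–Roch.

Fix $0\neq v\in\Lambda$. For each $\sigma$, exactly one lift $\varphi_\sigma$ fixes $v$. By uniqueness, these lifts satisfy $\varphi_{\sigma\tau}=\varphi_\sigma\varphi_\tau$. Hence $L$ descends to a line bundle of degree $g$ on $C_F$. ∎

## 4. Proof of Theorem 2

Let $X$ be a smooth projective geometrically connected $K$-variety and $E\supseteq K$ a field. There is an exact sequence

$$
0\to\operatorname{Pic}(X_E)\to\operatorname{Pic}_X(E)\xrightarrow{\ \delta\ }\operatorname{Br}(E)\to\operatorname{Br}(X_E),
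$$

functorial in $X$ and $E$ [BLR, §8.1, Proposition 4]. We use two further standard facts.

* Pullback along $C\to T$ is an isomorphism $\operatorname{Pic}^0_T\to\operatorname{Pic}^0_C$. This is autoduality of the Jacobian [Mi2, §6]; for its use with $\delta$, compare [Cr, Lemma 2.6].
* Multiplication by $e\ne0$ on an abelian variety of dimension $g$ is finite and flat of degree $e^{2g}$ [Mu, §6].

**Suppose that $e$ is even or that $C$ has odd index.** The generic point $\xi$ is an $F$-point of $T$, so $\operatorname{Br}(F)\to\operatorname{Br}(T_F)$ is injective. Thus $\delta$ vanishes on $\operatorname{Pic}_T(F)$. By functoriality and autoduality, it vanishes on $\operatorname{Pic}^0_C(F)$. Applying this to $\lambda_F-e\xi$ gives

$$
\alpha_F=e\,\delta(\xi).
$$

The curve $C_F$ splits $\delta(\xi)$. By $(\ast)$ and Lemma 3, this class is killed by the index of $C$ and by $2g-(2g-2)=2$. Under either hypothesis we get $\alpha_F=0$, and so $\alpha_T=0$ by (B).

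**Conversely, suppose that $e$ is odd and $\alpha_T=0$.** We must show that $C$ has odd index. The fibre over $\lambda$ of the map $T\to\operatorname{Pic}^e_C$, $L\mapsto L^{\otimes e}$, is a finite $K$-scheme of odd degree $e^{2g}$. It therefore has a closed point of odd degree $n$. The residue field of this point splits $\alpha$, so

$$
\delta(n\lambda)=n\alpha=0.
$$

By the exact sequence, $n\lambda$ is the class of a divisor on $C$. Its degree $ne$ is odd, so $C$ has odd index.

For the last assertion of the theorem, every class split by $T$ is split by $C$, since $C$ maps to $T$. Moreover, $\operatorname{Pic}_C(K)$ has an element of odd degree exactly when the period of $C$ is odd. ∎
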